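\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bp}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ws}{\par\smallskip\noindent$\Box$\ }
\newcommand{\bs}{\hfill$\blacksquare$\par\medskip}

\title{\bf Almost periodic divisors and the growth of holomorphic
almost periodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

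\begin{document}
\maketitle

\begin{abstract}
By a theorem of Favorov, an almost periodic divisor $d$ in a convex tube
is the divisor of a holomorphic almost periodic function $f$ if and only
if its Chern class vanishes. We determine how slowly $f$ can grow. In every
convex tube we bound $\log|f|$ in terms of an arbitrary logarithmically
convex majorant of the local area of $d$. In $\C^m$ the loss is an
arbitrarily small shift and a factor $e^{\e|\im z|}$. For superexponential
logarithmically convex radial weights in $\C^m$, almost periodicity causes
no loss: $f$ can be chosen of no larger type than any nondegenerate entire
function with the divisor $d$. This is false for each of the weights
$e^{p|\im z|}$, and the same examples show that $\e$ cannot be taken
equal to zero.
\end{abstract}

\bigskip

The zeros of a holomorphic almost periodic function are distributed very
regularly. In one variable this was studied in depth by B.\,Jessen and
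H.\,Tornehave \cite{JT}. The converse problem, to construct such a function
from its zeros, goes back to M.\,G.\,Krein and B.\,Ja.\,Levin
(\cite{KL}, \cite[Appendix VI]{L}). They treated entire functions of
exponential type with zeros in a strip, so growth was a part of the problem
from the start.

The later theory is mostly qualitative. After work of Tornehave on strips and of
L.\,I.\,Ronkin on periodic divisors (see the survey \cite{FR}),
S.\,Ju.\,Favorov \cite{F} attached a Chern class $c(d)$ to every almost periodic
divisor $d$ in a tube $T_\Om\subset\C^m$ with convex base. He proved that
$d$ is the divisor of a holomorphic almost periodic function exactly when
$c(d)=0$. A.\,Brudnyi and D.\,Kinzebulatov \cite{BK} developed an
Oka--Cartan theory which treats such problems on coverings of Stein
manifolds, and K.\,Slutsky, M.\,Sodin and A.\,Wennman \cite{SSW} obtained a
measurable equivariant Weierstrass theorem. In the concluding remarks of
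\cite{F} it is pointed out that the construction given there yields no
control of the growth, even for $T_\Om=\C$.

The quantitative results known to us are of two kinds. Without almost
periodicity, there are H.\,Skoda's solution with bounds of the second Cousin
problem \cite{Sk} and the results of A.\,Russakovskii and Ronkin on entire
functions bounded in tubes (see \cite{Ru}). With almost periodicity, the results concern
exponential type in one variable. Besides \cite{KL}, we mention the
description by Favorov and A.\,V.\,Rakhnin \cite{FRa} of the zeros of such
functions with almost periodic modulus, and the criteria in \cite{F2}. We know
of no growth estimate for a general almost periodic divisor.

We prove such an estimate in every convex tube. Let
$\delta(y)=\e\min\{1,\dist(y,\partial\Om)\}$. Suppose that $c(d)=0$ and that the
normalized area of $d$ in the ball $B(x+iy,\delta(y))$ is at most
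$e^{\psi(y)}$, where $\psi\ge0$ is convex. Then $d$ is the divisor of an
almost periodic function $f$ with
$$
\log|f(x+iy)|\le C\,\delta(y)^{-m-2}
\exp\Bigl(\max_{|y'-y|\le\delta(y)}\psi(y')+\e|y|\Bigr)
$$
(Theorem \ref{t-main}). This gives an almost periodic form of Borel's
theorem on the order of an entire function with prescribed zeros.

One would like to have no loss at all, that is, an Oka principle with
bounds. It should say that if $c(d)=0$, then an almost periodic function can
be found which grows no faster than any given function $F$ with the divisor
$d$. Here $F$ is assumed to be nondegenerate, that is, its real shifts do
not accumulate at $0$. We prove this principle in $\C^m$ for every
nondecreasing logarithmically convex weight $\om$ with
$r^{-1}\log\om(r)\to\infty$:
$$
\log|F|\le\om(|y|)\quad\Longrightarrow\quad
\log|f|\le(1+o(1))\,\om(|y|)\quad\mbox{for some almost periodic }f.
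$$
There are versions for arbitrary increasing weights and for arbitrary convex
tubes (Theorems \ref{t-tube} and \ref{t-entire}). We disprove the principle
for each weight $e^{pr}$, $p>0$, for exponential type, and for bounded
functions in a strip (Theorems \ref{t-ex} and \ref{t-bdd}). In particular, the term $\e|y|$
above cannot be replaced by $o(|y|)$.

Our starting point is the function supplied by Favorov's theorem, which we
multiply by a suitable factor $e^g$. Low frequencies are controlled by Bernstein's
inequality. High frequencies are controlled by a translation invariant
solution of the $\bp$-equation. It is built from H\"ormander's theorem with a
damping factor, in the spirit of the weighted formulas of \cite{BA} used in
\cite{F}. For the estimates without loss we average $\log|F|$ over almost periods and
join the averages along widely separated frequency ranges. Frequency
decompositions of this sort are familiar from the theory of weighted spaces
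\cite{Lu}.

Section 1 fixes the notation and recalls Favorov's theorem. Section 2
contains estimates for superharmonic and band-limited functions. In Section 3
we solve the $\bp$-equation and bound $f$ in terms of its divisor. Section 4
is devoted to the Oka principle with bounds, and Section 5 to the
counterexamples. Section 6 lists what remains open.

\section{Definitions, notation, and known results}

Let $\Om\subset\R^m$ be a convex domain and
$T_\Om=\{z=x+iy:\ x\in\R^m,\ y\in\Om\}$. We write $B(z,r)$ for a ball in $\C^m$,
$\partial_l=\partial/\partial z_l$, and
$$
S_tu(z)=u(z+t)\quad(t\in\R^m),\qquad \|u\|_y=\sup_x|u(x+iy)|,\qquad
M_F(y)=\log\|F\|_y .
$$
A function $u$ is {\sl tube-bounded} if $\|u\|_y$ is bounded on compact subsets
of $\Om$. The derivatives of a tube-bounded harmonic function are
tube-bounded. If $F\not\equiv0$ is holomorphic and tube-bounded, then $M_F$ is
convex by the three lines theorem. For entire $F$ the Ritt order is
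$$
\ord F=\limsup_{|y|\to\infty}|y|^{-1}\log^+M_F(y).
$$

For a countable subgroup $\G\subset\R^m$, let $\hG$ be the corresponding Bohr
compactification. It is a compact metrizable group, and the natural
homomorphism $\iota:\R^m\to\hG$ has dense image. The class $AP(T_\Om,\G)$ of
almost periodic functions with spectrum in $\G$ consists of the functions
$u(z)=\bar u(\iota x,y)$ with $\bar u$ continuous on $\hG\times\Om$
\cite[Proposition 2.1 and the Remark in Section 2]{F}. It is stable under uniform
limits on subtubes and under convolution in $x$ with finite measures. Its
holomorphic elements form the class $APH(T_\Om,\G)$, and $APH(T_\Om)$ is the union of
these classes over all $\G$.

All divisors are effective. A divisor $d$ is almost periodic if the function
$t\mapsto(d,S_t\phi)$ is almost periodic for each continuous form $\phi$ with compact
support. The spectrum of $d$ is the union of the spectra of these functions,
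and it is countable. We need only the following facts about the Chern class
$c(d)$.

\medskip\noindent{\bf Theorem A} (Favorov \cite[Theorems 4.1, 4.4, Corollary
3.1]{F}). {\it An almost periodic divisor $d$ in $T_\Om$ is the divisor of a
function from $APH(T_\Om)$ if and only if $c(d)=0$. In this case it is the
divisor of some $f_0\in APH(T_\Om,\G)$, where $\G$ is the group generated by
the spectrum of $d$. If the projection of the support of $d$ is not dense in
$\Om$, then $c(d)=0$.}

\medskip
Whenever $c(d)=0$, the symbols $\G$ and $f_0$ have this meaning, and
$u_0=\log|f_0|$.

A holomorphic function $F$ is {\sl nondegenerate} if it is tube-bounded and no
sequence of shifts $S_tF$ tends to $0$ locally uniformly. Every nonzero function
from $APH(T_\Om)$ is nondegenerate. The map $F\mapsto\log|F|$ is continuous from the
nonzero holomorphic functions to $L^1_{\rm loc}$. Hence, for nondegenerate $F$,
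the shifts of $\log|F|$ form a bounded set in $L^1_{\rm loc}(T_\Om)$. For the same
reason the map $t\mapsto S_tu_0\in L^1_{\rm loc}$ extends continuously to $\hG$.
Therefore the local averages of $u_0$ used below, and the derivatives of the
smooth ones, belong to $AP(T_\Om,\G)$.

Let $\mu_d=\Delta\log|F|$, where $F$ is any function with the divisor $d$. Up to
a constant factor, this is the area measure of $d$. Fix $0<\e\le1/16$ and put
$$
\delta(y)=\e\min\{1,\dist(y,\partial\Om)\},\qquad
n_d(y)=\delta(y)^{2-2m}\sup_x\mu_d\bigl(B(x+iy,\delta(y))\bigr).
$$
The function $\delta$ is concave and $\e$-Lipschitz, and $\delta\equiv\e$ if
$\Om=\R^m$. For a function $\psi$ on $\Om$ we put
$$\psi^\sharp(y)=\max_{|y'-y|\le\delta(y)}\psi(y').$$
The letter $C$ denotes constants, which may change from line to line.

\section{Superharmonic functions and frequency cut-offs}

The first statement is a form of the weak Harnack inequality.

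\begin{prop}\label{p-har}
Let $v\ge0$ be superharmonic in a domain $D\ne\C^m$. Put
$\varrho(z)=\dist(z,\partial D)$, and let $v^\circ(z)$ be the mean of $v$ over
$B(z,\varrho(z)/4)$. For every path $\gamma\subset D$ from $z$ to $z'$,
\begin{equation}\label{h1}
v^\circ(z')\le Cv^\circ(z)\exp\Bigl(C\int_\gamma\frac{|d\zeta|}{\varrho(\zeta)}\Bigr),
\qquad
|\Delta v|\bigl(B(z,\varrho(z)/8)\bigr)\le C\varrho(z)^{2m-2}v^\circ(z).
\end{equation}
Suppose that $D=\{|y|<R\}$ with $R\ge4$, and that the means of $v$ over the balls
$B(x,1)$, $x\in\R^m$, are at most $2A$. Then
\begin{align}
v^\circ(z)&\le CA\,(R/\varrho(z))^N,\label{h2}\\
v^\circ(z+t)&\le C\,(v(z)+A)\,(1+|t|/\varrho(z))^N,\qquad t\in\R^m.\label{h3}
\end{align}
Here $C$ and $N$ depend only on $m$.
\end{prop}

\ws The means of $v$ over concentric balls decrease as the radius grows. If
$|z'-z|\le\varrho(z)/4$, then $B(z',\varrho(z')/4)\subset B(z,3\varrho(z)/4)$, and the
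ratio of the radii is at most $4$. Hence $v^\circ(z')\le4^{2m}v^\circ(z)$. Along an
arc from $z$ to the boundary of $B(z,\varrho(z)/4)$, the integral of $1/\varrho$ is at
least $1/5$. This gives the first inequality in (\ref{h1}). The second follows by
testing $\Delta v$ against a cut-off function.

If $D=\{|y|<R\}$, then $v^\circ(x)\le2A$ for real $x$, and the segment from $x$ to $z$
gives (\ref{h2}). For $|t|\ge R$, (\ref{h3}) follows from (\ref{h2}). For $|t|<R$,
take $y'\in[0,y]$ with $R-|y'|=\max\{\varrho(z),|t|\}$. Along the broken line with
vertices $z$, $x+iy'$, $x+t+iy'$, $z+t$, the integral of $1/\varrho$ is at most
$1+2\log(1+|t|/\varrho(z))$. It remains to note that $v^\circ(z)\le v(z)$.\bs

Let $\kappa$ be a real Schwartz function on $\R^m$ with $\int\kappa=1$, whose Fourier
transform is supported in $\{|\lambda|\le\La\}$. We call the convolution in $x$,
$VU=\kappa*U$, a {\sl cut-off at frequency $\La$}. The Newton--Leibniz formula
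gives
\begin{equation}\label{nl}
U-VU=\sum_{l=1}^m\nu_l*\frac{\partial U}{\partial x_l},\qquad
(\nu_l*U)(z)=\int_{\R^m}\int_0^1t_l\,\kappa(t)\,U(z-\sigma t)\,d\sigma\,dt.
\end{equation}
The $\nu_l$ are finite real measures. We denote by $|\partial\bp U|$ the operator norm of
the matrix $(\partial_k\bp_lU)$.

\begin{prop}\label{p-band}
Let $U$ be a smooth real function on $T_\Om$ which is tube-bounded together with its
derivatives, and let $V$ be a cut-off at frequency $\La$. For $y',y\in\Om$,
$$
\|VU\|_y\le\|\kappa\|_{L^1}\,e^{\La|y-y'|}
\Bigl(\|U\|_{y'}+\La^{-1}\|\nabla U\|_{y'}
+4\La^{-2}\sup_{\eta\in[y',y]}\|\partial\bp U\|_\eta\Bigr).
$$
\end{prop}

\ws Let $y=y'+se$ with $|e|=1$, and put $W=VU$ and
$\phi(\sigma)=\|W\|_{y'+\sigma e}$. We have
$$
\langle e,\nabla_y\rangle^2W=-\langle e,\nabla_x\rangle^2W
+4V\sum_{k,l}e_ke_l\,\partial_k\bp_lU .
$$
By Bernstein's inequality, the first term on the right is at most $\La^2\phi(\sigma)$
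in modulus. Taylor's formula now gives
$$
\phi(\sigma)\le a+b\sigma+\int_0^\sigma(\sigma-\tau)(\La^2\phi(\tau)+c)\,d\tau,
$$
where $a$, $b$, $c$ are the products of $\|\kappa\|_{L^1}$ with $\|U\|_{y'}$,
$\|\nabla U\|_{y'}$, $4\sup\|\partial\bp U\|_\eta$, respectively. Iterating, we obtain
$\phi(s)\le a\cosh\La s+b\La^{-1}\sinh\La s+c\La^{-2}(\cosh\La s-1)$.\bs

The conjugate of an almost periodic pluriharmonic function need not be almost
periodic. The next statement takes care of this.

\begin{prop}\label{p-conj}
For every real pluriharmonic $H\in AP(T_\Om,\G)$ and every $\e>0$ there is
$g\in APH(T_\Om,\G)$ with $|H-\re g|\le Ce^{\e|y|}$.
\end{prop}

\ws Take a cut-off $V$ at frequency $\e$ and put $g=2\sum_l\nu_l*\partial_lH$. By
(\ref{nl}), $H-\re g=VH$, and Proposition \ref{p-band} applies.\bs

\begin{prop}\label{p-uniq}
Let $F_1,F_2$ be nondegenerate entire functions with the same divisor. Suppose that
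$M_{F_1}(y),M_{F_2}(y)\le\om(|y|)$, where $\om>0$ is nondecreasing and
$p=\liminf_{r\to\infty}r^{-1}\log\om(r)<\infty$. Then $w=\log|F_1/F_2|$ is
tube-bounded, and the Fourier transform of $w(\cdot+iy)$ is supported in
$\{|\lambda|\le p\}$ for every $y$.
\end{prop}

\ws Let $r\ge2$, $R=r+2$ and $A=\om(R)+C$. In $\{|y|<R\}$ we have
$w\le v:=A-\log|F_2|$. Since $w$ is harmonic, $w\le v^\circ$. By (\ref{h2}) and
symmetry, $|w|\le CAR^N$ for $|y|\le r+1$. So each $g=\partial_lw$ is a tube-bounded
entire function with $\liminf_{r\to\infty}r^{-1}\max_{|y|\le r}M_g(y)\le p$. By
convexity, $M_g(y)\le M_g(0)+p|y|$. By the Paley--Wiener--Schwartz theorem, the
Fourier transforms of the functions $\partial w/\partial x_l=2\re\partial_lw$ are supported
in the ball $\{|\lambda|\le p\}$. This ball contains $0$, so the same is true for
$w$.\bs

\section{An estimate in terms of the divisor}

We begin with the $\bp$-equation.

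\begin{prop}\label{p-dbar}
Let $\Psi$ be convex on $\Om$, and let $a$ be a $\bp$-closed $(0,1)$-form with
coefficients in $AP(T_\Om,\G)$ such that $|a(z)|\le e^{\Psi(y)}$. Then $\bp v=a$ for some
$v\in AP(T_\Om,\G)$ with
$$
|v(z)|\le C\delta(y)^{-m}\exp\bigl(\Psi^\sharp(y)+\e|y|\bigr).
$$
\end{prop}

\ws Let $G$ be the Fourier--Laplace transform of a smooth even real function supported in
$\{|\lambda|<\e/2\}$, normalized by $\int_{\R^m}G^2=1$. Then
\begin{equation}\label{G}
|G(z)|\le C_n(1+|z|)^{-n}e^{\e|y|/2}\ \ \mbox{for all }n,\qquad
\int_{\R^m}G(z-t)^2\,dt=1\ \ \mbox{for all }z\in\C^m.
\end{equation}
The function $W=2\Psi(y)+\e|y|$ is plurisubharmonic in the convex domain $T_\Om$. By
H\"ormander's theorem \cite[Theorem 4.4.2]{H1}, for every $\bp$-closed $(0,1)$-form
$b\in L^2(e^{-W})$ the equation $\bp u=b$ has a solution with
$$
\int_{T_\Om}|u|^2e^{-W}(1+|z|^2)^{-2}\le\int_{T_\Om}|b|^2e^{-W}.
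$$
Let $Lb$ be the solution that minimizes the left-hand side. The operator $L$ is
linear and bounded.

For $\tau\in\hG$ put $a_\tau(z)=\bar a(\tau\cdot\iota x,y)$. This form is a locally
uniform limit of shifts of $a$, so it is $\bp$-closed and $|a_\tau|\le e^\Psi$. By
(\ref{G}) and dominated convergence, $\tau\mapsto Ga_\tau$ is a continuous map from
$\hG$ to $L^2(e^{-W})$. Put $v_\tau=L(Ga_\tau)$. We use the standard interior estimate
$$
|u(z)|\le C\bigl(r^{-m}\|u\|_{L^2(B(z,r))}+r\sup_{B(z,r)}|\bp u|\bigr).
$$
It shows that $v_\tau(z)$ is jointly continuous in $(\tau,z)$. With $r=\delta(y)$ it gives
\begin{equation}\label{vtau}
|v_\tau(z)|\le C\delta(y)^{-m}(1+|z|)^2\exp\bigl(\Psi^\sharp(y)+\e|y|/2\bigr).
\end{equation}
Now define
$$
v(z)=\int_{\R^m}G(z-t)\,v_{\iota t}(z-t)\,dt
=\int_{\R^m}G(s+iy)\,v_{\iota x\cdot\iota(-s)}(s+iy)\,ds .
$$
By (\ref{G}) and (\ref{vtau}), the second integral satisfies the required bound and is
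a continuous function of $(\iota x,y)$ on $\hG\times\Om$. Since
$a_{\iota t}(z-t)=a(z)$, the first integral gives
$\bp v=a\int G(z-t)^2dt=a$.\bs

\begin{thm}\label{t-main}
Let $d$ be an almost periodic divisor in $T_\Om$ with $c(d)=0$. Let $\psi\ge0$ be a
convex function on $\Om$ such that $n_d\le e^\psi$. Then $d$ is the divisor of a function
$f\in APH(T_\Om,\G)$ satisfying
\begin{equation}\label{main}
M_f(y)\le C\delta(y)^{-m-2}\exp\bigl(\psi^\sharp(y)+\e|y|\bigr),\qquad y\in\Om.
\end{equation}
\end{thm}

Such a function $\psi$ always exists, because $n_d$ is locally bounded.

\ws First we smooth $u_0$. Using Whitney's regularized distance
\cite[Chapter VI]{St}, choose a smooth function $s(y)$ with
$$
\delta/C\le s\le\delta,\qquad|\nabla s|\le C,\qquad|\nabla^2s|\le C/\delta .
$$
Let $\chi$ be a smooth radial probability density supported in the unit ball of
$\C^m$, and let $\chi_s=s^{-2m}\chi(\cdot/s)$. Put
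$$
P(z,s)=(u_0*\chi_s)(z),\qquad\tilde u(z)=P(z,s(y)),
$$
where the convolution is taken in $\C^m$. Then $\tilde u\ge u_0$, and $\tilde u$ belongs
to $AP(T_\Om,\G)$ together with all its derivatives.

Let $\gamma(\zeta)=\int_{|\zeta|}^\infty r\chi(r)\,dr$ and
$\gamma_s=s^{-2m}\gamma(\cdot/s)$. The function $\gamma$ is smooth and supported in the unit
ball, and $\partial\chi_s/\partial s=s\Delta\gamma_s$. Hence
$\partial P/\partial s=s\,\mu_d*\gamma_s$. Moreover, the measures $\partial_k\bp_lu_0$ are
dominated by $\mu_d$. Therefore
$$
|\partial_z\bp_zP|+s^{-1}\Bigl|\frac{\partial P}{\partial s}\Bigr|
+\Bigl|\nabla_{z,s}\frac{\partial P}{\partial s}\Bigr|\le Cs^{-2m}\mu_d(B(z,s)).
$$
By the chain rule,
\begin{equation}\label{ddu}
|\partial\bp\tilde u|\le e^\Psi,\qquad\mbox{where }\Psi=\psi-2\log\delta+C .
\end{equation}
The function $\Psi$ is convex, and we may assume that $\Psi\ge0$.

Apply Proposition \ref{p-dbar} to the forms $\bp(\partial_l\tilde u)$. We obtain functions
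$v_l$ which are bounded in modulus by the right-hand side of (\ref{main}) and satisfy
$\partial_l\tilde u-v_l\in APH(T_\Om,\G)$. Take a cut-off $V$ at frequency $\e$ and put
$$
g=2\sum_l\nu_l*(\partial_l\tilde u-v_l),\qquad f=f_0e^{-g}.
$$
Then $f\in APH(T_\Om,\G)$, and its divisor is $d$. By (\ref{nl}),
$$
\log|f|\le\tilde u-\re g=V\tilde u+2\sum_l\nu_l*\re v_l .
$$
The last sum satisfies the required bound. To estimate $V\tilde u$, fix $y_0\in\Om$. On the
segment $[y_0,y]$ we have $\Psi\le\max\{\Psi(y_0),\Psi(y)\}$. Proposition
\ref{p-band} and (\ref{ddu}) therefore give $\|V\tilde u\|_y\le Ce^{\Psi(y)+\e|y|}$.\bs

The theorem leads to complete descriptions of the divisors in several growth classes.
For $\Om=\R^m$ put
$$
\mathcal N_d(r)=\sup_{t\in\R^m}\mu_d\{z:\ |x-t|\le1,\ |y|\le r\}.
$$

\begin{cor}\label{c-borel}
Let $d$ be an almost periodic divisor in $\C^m$, and let $\psi\ge0$ be convex and
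nondecreasing on $[0,\infty)$. The following are equivalent:

a) for every $\e>0$, $d$ is the divisor of some $f\in APH(\C^m)$ such that
$$M_f(y)\le C_\e\exp(\psi(|y|+\e)+\e|y|);$$

b) $c(d)=0$, and $\mathcal N_d(r)\le C_\e\exp(\psi(r+\e)+\e r)$ for every $\e>0$.

\noindent In particular, if $c(d)=0$, then the infimum of $\ord f$ over all
$f\in APH(\C^m)$ with the divisor $d$ equals
$\limsup_{r\to\infty}r^{-1}\log^+\mathcal N_d(r)$.
\end{cor}

\ws Since $n_d(y)\le C\mathcal N_d(|y|+\e)$, Theorem \ref{t-main} shows that b) implies
a). Conversely, assume a). Apply Proposition \ref{p-har} with $r\ge4$, $R=r+\e$,
$A=C\exp(\psi(r+2\e)+\e r)$ and $v=A-\log|f|$. By (\ref{h1}) and (\ref{h2}),
$\mu_d(B(z,\e/8))\le CAR^{N+2m}$ for $|y|\le r$. Covering by $CR^m$ such balls, we get
b). For the last assertion take $\psi(r)=pr$.\bs

\begin{cor}\label{c-bdd}
Let $\Om$ be bounded. An almost periodic divisor $d$ is the divisor of some
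$f\in APH(T_\Om)$ with $M_f\le C\delta^{-a}$ for some $a>0$ if and only if $c(d)=0$ and
$n_d\le C\delta^{-b}$ for some $b>0$.
\end{cor}

\ws For sufficiency take $\psi=C-b\log\delta$ in Theorem \ref{t-main}. For necessity, let
$\dist(y,\partial\Om)=2s$ be small. Apply (\ref{h1}) to $v=Cs^{-a}-\log|f|$ in the tube over
$\{\eta:\dist(\eta,\partial\Om)>s\}$, along the segment from $x+iy_0$ to $x+iy$ with $y_0$
fixed. The distance to the boundary is concave, so the integral in (\ref{h1}) is
$O(\log(1/s))$.\bs

\section{The Oka principle with bounds}

In this section $F$ is a nondegenerate holomorphic function in $T_\Om$ whose divisor $d$
is almost periodic, and $c(d)=0$. The function
$$
h=\log|F|-u_0
$$
is pluriharmonic. It equals its means over balls, so it is tube-bounded. In general it
is not almost periodic. Let $u^*(z)$ denote the mean of $u$ over $B(z,\delta(y))$, and put
$$
\osc_F(y)=\sup_{x,x'}\bigl|(\log|F|)^*(x+iy)-(\log|F|)^*(x'+iy)\bigr| .
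$$

We first solve the problem over a compact part of the base.

\begin{prop}\label{p-av}
For every compact set $E\subset\Om$ there is a real pluriharmonic function
$h_E\in AP(T_\Om,\G)$ such that $\|h_E\|_y\le\|h\|_y$ for all $y\in\Om$, and
\begin{equation}\label{av}
u_0+h_E\le M_F+1,\qquad|h_E-h|\le\osc_F+1\qquad\mbox{on }T_E.
\end{equation}
\end{prop}

\ws Given $\eta>0$, choose a neighborhood $O$ of the identity in $\hG$ such that
$|S_tf_0-f_0|\le\eta$ and $|S_tu_0^*-u_0^*|\le1$ on $T_E$ whenever $\iota t\in O$. For such
$t$, and for $\eta$ small enough,
$$
|f_0|\,e^{S_th}\le|S_tF|+\eta e^{\|h\|_y}\le e^{M_F+1}\qquad\mbox{on }T_E.
$$
Also $h=(\log|F|)^*-u_0^*$, so $|S_th-h|\le\osc_F+1$ on $T_E$. Thus (\ref{av}) holds with
$S_th$ in place of $h_E$.

Let $\mathcal M$ be a translation invariant mean on the bounded continuous functions on
$\R^m$. Take a continuous function $K\ge0$ on $\hG$, supported in $O$, with
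$\mathcal M_t[K(\iota t)]=1$. Put
$$
h_E(z)=\mathcal M_t\bigl[K(\iota t)\,h(z+t)\bigr]
=\mathcal M_t\bigl[K(\iota t\cdot\iota(-x))\,h(t+iy)\bigr].
$$
All derivatives of $h$ are tube-bounded, so we may differentiate under $\mathcal M$ in the
first expression. Hence $h_E$ is pluriharmonic. The second expression is continuous in
$(\iota x,y)$, so $h_E\in AP(T_\Om,\G)$. The inequalities follow from the positivity of
$\mathcal M$.\bs

A positive continuous function $\om$ on $\Om$ is called {\sl superexponential} if
$\om(y)e^{-p|y|}\to\infty$ for every $p$ as $y$ leaves all compact subsets of $\Om$. The
symbol $o(\cdot)$ refers to the same limit. For bounded $\Om$ the condition simply means that
$\om\to\infty$ at the boundary.

Fix a Schwartz function $\kappa\ge0$ with $\int\kappa=1$ whose Fourier transform is supported in
the unit ball. Suppose that we are given numbers $\La_k\ge k$ and two increasing sequences of
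compact sets $E_k\subset E_k'$ that exhaust $\Om$. Let $V_k$ be the cut-off with the kernel
$\La_k^m\kappa(\La_kx)$. For $k\ge2$ put
$$
h_k=h_{E_k'},\qquad H_k=(k-1)\sum_{l\ge k}\frac{h_l}{l(l-1)},\qquad w_k=h_k-H_{k+1}.
$$
The function $H_k$ is a convex combination of the $h_l$ with $l\ge k$. Hence it belongs to
$AP(T_\Om,\G)$ and satisfies (\ref{av}) on $T_{E'_k}$. Moreover,
\begin{equation}\label{w}
H_k-H_{k+1}=w_k/k,\qquad\|w_k\|_y\le2\|h\|_y\quad(y\in\Om).
\end{equation}

\begin{prop}\label{p-glue}
Let $\om$ be superexponential, and suppose that for all $k\ge2$
\begin{align}
\|w_k-V_kw_k\|_y&\le2^{-k}&&\mbox{for }y\in E_{k-1},\label{g1}\\
\|V_kw_k\|_y&\le2^{-k}\om(y)&&\mbox{for }y\notin E_k.\label{g2}
\end{align}
Then $d$ is the divisor of some $f\in APH(T_\Om,\G)$ such that
\begin{equation}\label{g3}
\log|f|\le u_0+H_{j+1}+j^{-1}V_jw_j+o(\om)\qquad\mbox{for }y\in E_j\setminus E_{j-1}.
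\end{equation}
Condition {\rm(\ref{g1})} holds if $\La_k$ exceeds a number depending only on $h$, $k$ and
$E_{k-1}$. Condition {\rm(\ref{g2})} holds if $E_k$ contains a compact set depending only on
$h$, $\om$, $k$ and $\La_k$.
\end{prop}

\ws By (\ref{w}), the gradients of the $w_k$ are bounded on each subtube in terms of $h$ alone.
Formula (\ref{nl}) gives $\|w_k-V_kw_k\|_y\le C\La_k^{-1}\|\nabla w_k\|_y$. Proposition
\ref{p-band} gives
\begin{equation}\label{g4}
\|V_kw_k\|_y\le C(h,\La_k)\,e^{\La_k|y|}=o(\om(y)).
\end{equation}
This proves the last two assertions.

By (\ref{g1}), the series
$$
H=H_2-\sum_{k\ge2}k^{-1}(w_k-V_kw_k)
$$
converges uniformly on subtubes to a pluriharmonic function from $AP(T_\Om,\G)$. By (\ref{w}),
for each $j\ge2$,
$$
H=H_{j+1}+\frac{V_jw_j}{j}+\sum_{2\le k<j}\frac{V_kw_k}{k}-\sum_{k>j}\frac{w_k-V_kw_k}{k}.
$$
Let $y\in E_j\setminus E_{j-1}$. The last sum is at most $1$ in modulus, by (\ref{g1}). In the
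other sum, each fixed term is $o(\om)$ by (\ref{g4}), and the $k$th term is at most $2^{-k}\om$
by (\ref{g2}). So this sum is $o(\om)$. Finally, Proposition \ref{p-conj} gives
$g\in APH(T_\Om,\G)$ with $\re g=H+o(\om)$, and we take $f=f_0e^g$.\bs

The thresholds in this proposition do not depend on the functions $h_l$. So we can first choose
$E_1,\La_2,E_2,\La_3,\dots$ in turn, and only afterwards construct the $h_l$.

\begin{thm}\label{t-tube}
Let $F$ be a nondegenerate holomorphic function in $T_\Om$ whose divisor $d$ is almost periodic,
with $c(d)=0$. Let $\om\ge\osc_F$ be superexponential. Then $d$ is the divisor of a function
$f\in APH(T_\Om,\G)$ with
$$M_f\le M_F+o(\om).$$
\end{thm}

\ws Apply Proposition \ref{p-glue} with $E_k'=E_k$. On $T_{E_j}$, (\ref{av}) gives
$u_0+H_{j+1}\le M_F+1$ and $|w_j|\le2\om+2$. Hence $j^{-1}V_jw_j=o(\om)$ in (\ref{g3}).\bs

For entire functions an upper bound for $F$ is enough.

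\begin{thm}\label{t-entire}
Let $F$ be a nondegenerate entire function in $\C^m$ whose divisor $d$ is almost periodic, with
$c(d)=0$. Let $M_F(y)\le\om(|y|)$, where $\om>0$ is continuous and nondecreasing, and put
$p=\liminf_{r\to\infty}r^{-1}\log\om(r)$.

a) If $p=\infty$, then $d$ is the divisor of some $f\in APH(\C^m,\G)$ with
$$M_f(y)\le M_F(y)+o\bigl(\om(|y|+\e)\bigr)\qquad\mbox{for every }\e>0.$$

b) If $p=\infty$ and $\log\om$ is convex, then $f$ can be chosen so that
$$M_f(y)\le M_F(y)+o\bigl(\om(|y|)\bigr).$$

c) If $p<\infty$, then for every $\e>0$ there is $f\in APH(\C^m,\G)$ with the divisor $d$ and
$$\bigl|\log|f/F|\bigr|\le Ce^{(p+\e)|y|}.$$
\end{thm}

\ws a) We apply Proposition \ref{p-glue} with the weight $\om(|y|)$ and the sets
$E_k=\{|y|\le r_k\}$, $E_k'=\{|y|\le r_k+2\}$. The subharmonic functions $u_0+h_k$ and
$u_0+H_{k+1}$ are at most $\om(|y|)+1$ on $T_{E_k'}$. Their means over the balls $B(x,1)$,
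$x\in\R^m$, are at least $-C_0$, where $C_0\ge0$ depends only on $f_0$ and $h$. Take $r_1\ge4$ with
$\om(r_1)\ge C_0+1$. Let $r_1\le R\le r_k+2$ and $A=2\om(R)$. Then Proposition \ref{p-har} applies in
$\{|y|<R\}$ to both functions
$$
v=A-u_0-H_{k+1},\qquad v_1=A-u_0-h_k .
$$
Since $w_k=v-v_1$ is harmonic and $v,v_1\ge0$, we have
\begin{equation}\label{wv}
-v_1^\circ\le w_k\le v^\circ .
\end{equation}

Now let $r_{j-1}<|y|\le r_j$ and $f_0(z)\ne0$. Take $k=j$ and $R=|y|+1/\La_j$. By (\ref{wv}) and
(\ref{h3}),
$$
w_j(z-t)\le C(v(z)+A)(1+\La_j|t|)^N,\qquad t\in\R^m .
$$
The kernel of $V_j$ is nonnegative, so $V_jw_j(z)\le C_1(v(z)+A)$, where $C_1$ depends only on $m$
and $\kappa$. Write $U=u_0(z)+H_{j+1}(z)$. Then $v(z)=A-U$ and $U\le M_F(y)+1$. For $j>C_1$ we get
$$
U+\frac{V_jw_j(z)}{j}\le\Bigl(1-\frac{C_1}{j}\Bigr)U+\frac{2C_1A}{j}
\le M_F(y)+1+\frac{C_1}{j}\bigl(2A-M_F(y)\bigr).
$$
By convexity, $-M_F(y)\le C(1+|y|)$. Together with (\ref{g3}), this yields
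\begin{equation}\label{fin}
M_f(y)\le M_F(y)+Cj^{-1}\om(|y|+1/\La_j)+o(\om(|y|)),\qquad r_{j-1}<|y|\le r_j .
\end{equation}
Since $\La_j\to\infty$, part a) follows.

\smallskip
b) Let $q$ be the right derivative of $\log\om$. It is nondecreasing and tends to $\infty$. We need
a variant of Borel's growth lemma: for every $B>0$ there are arbitrarily large $s$ with
\begin{equation}\label{bor}
q\Bigl(s+\frac{B\log(sq(s))}{q(s)}\Bigr)\le2q(s).
\end{equation}
Indeed, otherwise take a large $s_0$ and put $s_{n+1}=s_n+B\log(s_nq_n)/q_n$, where $q_n=q(s_n)$. Then
$q_n\ge2^nq_0$ and $s_{n+1}\le s_n\bigl(1+B(1+\log q_n)/q_n\bigr)$. So the sequence $s_n$ is bounded
while $q(s_n)\to\infty$, which is impossible.

We now choose $\La_k$ and $r_k$ more carefully. Given $r_{k-1}$, take a large $s>r_{k-1}$ satisfying
(\ref{bor}) with $B=2N+6$, and put
$$
\La=\La_k=q(s)/2,\qquad r_k=s+(N+1)\La^{-1}\log(s\La).
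$$
By (\ref{bor}), $q\le4\La$ on $[0,r_k+2/\La]$. Hence
\begin{equation}\label{reg}
\om(r+2/\La_k)\le e^8\om(r),\qquad 0\le r\le r_k .
\end{equation}
Condition (\ref{g1}) holds if $s$ is large. To check (\ref{g2}), use (\ref{wv}) and (\ref{h2}) with
$R=s+2/\La$. This gives $|w_k|\le C(s\La)^N\om(s)$ for $|y|\le s+1/\La$. Consequently
$\La^{-1}|\nabla w_k|$ satisfies the same bound for $|y|=s$. Let $|y|=r\ge r_k$. Apply Proposition
\ref{p-band} with $y'=sy/r$, and use the inequality $\om(r)\ge\om(s)e^{2\La(r-s)}$. We obtain
$$
\|V_kw_k\|_y\le C(s\La)^N\om(s)e^{\La(r-s)}\le C(s\La)^Ne^{-\La(r-s)}\om(r)\le\frac{C\om(r)}{s\La}.
$$
The constant does not depend on $k$, $s$ or the choice of the $h_l$. So (\ref{g2}) also holds if $s$
is large. Now (\ref{fin}) and (\ref{reg}) prove b).

\smallskip
c) We use the classical separation argument of Favard and Amerio. Let $V$ be a cut-off at frequency
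$p+\e$ whose kernel has Fourier transform $1$ near the ball $\{|\lambda|\le p\}$. We claim that
$U=h-Vh$ belongs to $AP(\C^m,\G)$. The gradient of $U$ is tube-bounded. So it suffices to show that
$$
U(t_n+iy_n)-U(t_n'+iy_n)\to0
$$
whenever $y_n\to y$ and the sequences $\iota t_n$, $\iota t_n'$ have a common limit in $\hG$.

After passing to a subsequence, we may assume that $S_{t_n}F\to F_1$ and $S_{t'_n}F\to F_2$, and that
$S_{t_n}h$ and $S_{t_n'}h$ converge, all locally uniformly. The sequences $S_{t_n}f_0$ and $S_{t_n'}f_0$
have the same limit. Hence $F_1$ and $F_2$ have the same divisor, and
$S_{t_n}h-S_{t'_n}h\to w=\log|F_1/F_2|$. The functions $F_1,F_2$ satisfy the assumptions of Proposition
\ref{p-uniq}, so $Vw=w$. By dominated convergence, the difference in question tends to
$(w-Vw)(iy)=0$. This proves the claim.

Take $g$ from Proposition \ref{p-conj} with $H=U$, and put $f=f_0e^g$. Then
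$\log|f/F|=(\re g-U)-Vh$, and Proposition \ref{p-band} completes the proof.\bs

Since nonzero almost periodic functions are nondegenerate, part b) gives the following criterion.

\begin{cor}\label{c-oka}
Let $\log\om$ be convex and nondecreasing, let $r^{-1}\log\om(r)\to\infty$, and let
$0\le\sigma<\infty$. An almost periodic divisor $d$ in $\C^m$ is the divisor of some $f\in APH(\C^m)$ with
$$\limsup_{|y|\to\infty}\frac{M_f(y)}{\om(|y|)}\le\sigma$$
if and only if $c(d)=0$ and $d$ is the divisor of a nondegenerate entire function satisfying the same
inequality.
\end{cor}

\section{Sharpness of the estimates}

The next theorem shows three things. The term $\e|y|$ cannot be replaced by $o(|y|)$ in Theorem
\ref{t-main} or in Theorem \ref{t-entire}\,c). The infimum in Corollary \ref{c-borel} need not be attained,
whatever its finite value. Corollary \ref{c-oka} fails for $\om(r)=e^{pr}$, $p>0$, and for exponential
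type.

\begin{thm}\label{t-ex}
For every $p\ge0$ and $m\ge1$ there is a nondegenerate entire function $F$ in $\C^m$ with an almost periodic
divisor $d$ such that
$$
c(d)=0,\qquad n_d(y)\le Ce^{p|y|},\qquad M_F(y)\le C(e^{p|y|}+|y|),
$$
while $\ord f>p$ for every $f\in APH(\C^m)$ with the divisor $d$.
\end{thm}

The case $p=0$ is a variant of the Krein--Levin example of a spectral factor that is not almost periodic
(\cite[Appendix VI]{L}; see also \cite{La}).

\ws It suffices to treat $m=1$. For $m>1$ we then take $F(z_1)$ and restrict $f$ to the line
$z_2=\dots=z_m=0$. We call $\lambda$ the exponent of $e^{-i\lambda z}$; note that
$|e^{-i\lambda z}|=e^{\lambda y}$.

\medskip
{\sl The case $p>0$.} Fix $c>0$ with $e^{1-pc}\le1/2$. Choose integers $\ell_k$ so that the mean value of
$|(1+e^{it})/2|^{\ell_k}$ is at most $2^{-k}$. Put
$$
\Phi_k(z)=e^{-iz/(2R_k)}\Bigl(\frac{1+e^{-iz/(2\ell_kR_k)}}{2}\Bigr)^{\ell_k},\qquad
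\Sigma_k=\Phi_1+\dots+\Phi_k,
$$
and $\Sigma_k=0$ for $k\le0$. The positive integers $R_k$ are chosen inductively. Let $L_0=1$, let
$L_k=4\pi\prod_{l\le k}\ell_lR_l$, which is a common period of $\Phi_1,\dots,\Phi_k$, and require
$$
R_{k+1}\ge2^kL_k+c+4/p,\qquad k\ge0.
$$
In particular, $R_{k+1}>8R_k$. The exponents of $\Phi_k$ lie in $[1/(2R_k),1/R_k]$, and its coefficients are
positive with sum $1$. Hence $|\Phi_k|\le e^{\max\{y,0\}/R_k}$ and $\Phi_k(0)=1$. Also
\begin{equation}\label{mean}
\int_I|\Sigma_k(x)|\,dx\le2|I|\qquad\mbox{for every interval $I$ with }|I|\ge L_k.
\end{equation}

The sums $\Sigma_n$ are uniformly bounded in $BMO(\R)$. Indeed, given $I$, let $j\le n$ be the largest index
with $L_j\le|I|$, and let $j=0$ if there is none. We estimate $\Sigma_j$ by (\ref{mean}), and $\Phi_{j+1}$ by $1$.
For $j+2\le k\le n$, the oscillation of $\Phi_k$ on $I$ is at most $L_{k-1}/R_k\le2^{1-k}$.

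By Fefferman's theorem \cite[Chapter VI]{G}, an analytic function on the circle with bounded mean oscillation
is the Riesz projection of a bounded function, with a bound by an absolute multiple of the $BMO$ norm. Apply
this on $\R/L_n\Z$. Then convolve with a fixed Schwartz function whose Fourier transform equals $1$ on
$[-p/2,p/2]$ and vanishes outside $[-p,p]$. We obtain trigonometric polynomials $Q_n$ with exponents in
$[-p,0]$ such that
\begin{equation}\label{bn}
b_n=\Sigma_n+Q_n\quad\mbox{satisfies}\quad|b_n|\le C\ \mbox{ on }\R,
\end{equation}
with $C$ independent of $n$.

Let $q_k=\lceil e^{pR_k}\rceil$, $X_k=e^{-ipz}\Phi_k$ and $\Pi_k=(1+X_k/q_k)^{q_k}$. For $y\le R_k-c$ we have
$|X_k|\le e^{1+py}\le q_k/2$. For $y\ge R_k-c$ we have $|X_k|/q_k\le\exp(1+(p+1/R_k)(y-R_k))$. Therefore
\begin{align}
|\log\Pi_k-X_k|&\le Ce^{py}e^{-p(R_k-y)},&&y\le R_k-c,\label{e1}\\
\log|\Pi_k|&\le Cq_k(1+|y-R_k|)\le Ce^{py}e^{-p|y-R_k|/2},&&y\ge R_k-c.\label{e2}
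\end{align}
By (\ref{e1}), the product $\prod\Pi_ke^{-X_k}$ converges uniformly in each half-plane $\{y\le R\}$. So its
divisor $d$ is almost periodic, and $c(d)=0$. Apply Jensen's formula to $\Pi_k$ with center $x+i(R_k-c)$,
where $|\Pi_k|\ge2^{-q_k}$. It shows that $\Pi_k$ has at most $Cq_k(1+|y-R_k|)$ zeros in $B(x+iy,1)$, and it
has none there if $y<R_k-c-1$. Summing over $k$, we get $n_d(y)\le Ce^{py}$.

Now put
$$F_n=\Pi_1\cdots\Pi_n\exp(e^{-ipz}Q_n).$$
The exponents of $e^{-ipz}b_n$ are nonnegative. So (\ref{bn}) and (\ref{e1}) give
$\bigl|\log|F_n|\bigr|\le C$ for $y\le0$. For $y>0$, let $j$ be the number of indices $k\le n$ with
$R_k-c<y$. By (\ref{e1}) and (\ref{e2}),
$$
\log|F_n(z)|\le e^{py}(C+|W(z)|),\qquad W=b_n-\Sigma_j=Q_n+\sum_{j<k\le n}\Phi_k .
$$
The exponents of $W$ do not exceed $\alpha$, where $\alpha=1/R_{j+1}$ if $j<n$ and $\alpha=0$ if $j=n$. In both
cases $\alpha y\le1$. The function $e^{i\alpha z}W$ is bounded and holomorphic in the upper half-plane. Hence
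$|W(z)|$ is at most $e$ times the Poisson integral of $|W|$ at $z$. On $\R$ we have
$|W|\le C+|\Sigma_{j-1}|$. If $j\ge2$, then $y>R_j-c\ge L_{j-1}$, so by (\ref{mean}) the Poisson integral of
$|\Sigma_{j-1}|$ at $z$ is at most an absolute constant. Thus $\log|F_n|\le Ce^{p|y|}$ uniformly in $n$.

A subsequence of $F_n$ converges to an entire function $F$. It satisfies the same bound, and $\log|F|$ is
bounded on $\R$. So $F$ is nondegenerate. By Hurwitz's theorem its divisor is $d$.

Suppose that $f\in APH(\C)$ has the divisor $d$ and $\ord f\le p$. Choose Schwartz functions $\kappa_k$, with
$L^1$ norms independent of $k$, such that convolution with $\kappa_k$ preserves the exponents in
$[p+1/(2R_k),\,p+1/R_k]$ and annihilates those outside $(p+1/(4R_k),\,p+2/R_k)$. Modulated dilates of one
function will do. On $\R$,
$$
\log|F_n|=\re\Bigl(e^{-ipx}Q_n+\sum_{l\le n}X_l+\sum_{l\le n}(\log\Pi_l-X_l)\Bigr).
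$$
The first term has exponents in $[0,p]$, and the last sum has exponents in $[2p,\infty)$. Hence
$\kappa_k*\log|F_n|=X_k/2$ for $n\ge k$, and the same is true for $F$. By Proposition \ref{p-uniq}, the function
$\log|f/F|$ is bounded on $\R$ and is annihilated by $\kappa_k$. Therefore
$$
\sup_\R\bigl|\kappa_k*\log|f|\bigr|=1/2\qquad\mbox{for all }k.
$$
On the other hand, $|f|$ is bounded away from zero on $\R$, so $\log|f|$ is almost periodic there. Every
exponential sum is annihilated by $\kappa_k$ for large $k$. By uniform approximation, $\kappa_k*\log|f|\to0$
uniformly. This is a contradiction.

\medskip
{\sl The case $p=0$.} Put
$$
P_k(\zeta)=i\Bigl(\sum_{l\le\ell_k}\frac1l\Bigr)^{-1}\sum_{l\le\ell_k}\frac{\zeta^l}{l}.
$$
Then $|P_k|\le1$ in the closed unit disc, $P_k(0)=0$ and $P_k(1)=i$. The sums $\sum_{l\le\ell}l^{-1}\sin lt$ are
uniformly bounded, so we can choose $\ell_k$ with $|\re P_k|\le2^{-k}$ on the unit circle. Take
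$c_k\in[1/(k+2),1/(k+1)]$ such that $1+c_kP_k$ has simple zeros, and put
$$
\Pi_k(z)=1+c_kP_k(e^{-i\eta_kz}),\qquad F(z)=\prod_{k\ge1}\Pi_k(z)/\Pi_k(0).
$$
The zeros of $\Pi_k$ form the dilate by $1/\eta_k$ of a fixed periodic set lying in a closed strip of the upper
half-plane. Choose $\eta_k>0$ inductively so small that $\ell_k\eta_k\le2^{-k}$, the zeros of $\Pi_k$ lie in
$\{y>k\}$, and all zeros of $\Pi_1\cdots\Pi_k$ are simple and at mutual distances at least $1$. The product
converges locally uniformly. Its divisor $d$ is almost periodic, because in each strip it is a finite sum of
periodic divisors. The function $n_d$ is bounded, and $c(d)=0$ by the last assertion of Theorem A.

On $\R$ we have $\log\Pi_k=c_kP_k(e^{-i\eta_kx})+O(k^{-2})$. Hence the partial products are uniformly bounded
above and below in modulus on $\R$. They have exponential type at most $1$. So $F$ is nondegenerate and
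$M_F(y)\le C+|y|$. The continuous argument $\theta$ of $F$ on $\R$ with $\theta(0)=0$ satisfies, for every $n$,
\begin{equation}\label{arg}
\theta(x)\le C+\sum_{k\le n}c_k\bigl(\im P_k(e^{-i\eta_kx})-1\bigr)\le C,
\end{equation}
where $C$ does not depend on $n$.

Suppose that $f\in APH(\C)$ has the divisor $d$ and $\ord f=0$. By Proposition \ref{p-uniq}, the harmonic function
$\log|f/F|$ does not depend on $x$. So $f=Fe^{a+ibz}$ with real $b$. By Bohr's theorem on the argument
\cite[Chapter VI]{L}, $\theta$ is the sum of a linear function and an almost periodic one. Since $\theta$ is
bounded above, it is almost periodic. But by (\ref{arg}) its mean value is at most $C-\sum_{k\le n}c_k$ for every
$n$. This is impossible, since $\sum c_k=\infty$.\bs

The Oka principle with bounds also fails for bounded functions.

\begin{thm}\label{t-bdd}
There is a bounded nondegenerate holomorphic function in the strip $\{0<y<1\}$ whose divisor $d$ is almost
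periodic, has $c(d)=0$, and is not the divisor of any bounded holomorphic almost periodic function.
\end{thm}

\ws Let $s_k$, $k\ge2$, be a sequence in $[0,1]$ which takes each rational value in $[0,1]$ infinitely often. The
sets $Z_k=2^k+2^{k+1}\Z$ are pairwise disjoint. Let $d$ consist of the points $t+s_k+i/k$, $t\in Z_k$, taken with
multiplicity $k$. This divisor is almost periodic in the strip, and $c(d)=0$ by Theorem A. The sum
$\sum_k\sum_{t\in Z_k}(1+(x-t)^2)^{-1}$ is bounded in $x$. Hence the Blaschke product for the upper half-plane
with the divisor $d$ converges and is bounded away from zero on the line $y=3/4$. So it is nondegenerate.

Suppose that $f$ is almost periodic in the strip, has the divisor $d$, and $|f|\le1$. Take finitely many
characters of $\R$ and consider the corresponding map into a torus. The closures of the images of the groups
$2^k\Z$ form a decreasing sequence of closed subgroups of the torus, and such a sequence stabilizes. So for large
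$k$ the identity lies in the closure of the image of $Z_k$. By a diagonal argument there are $t_k\in Z_k$ with
$S_{t_k}f\to f$.

Let $G$ be the Green function of the strip. Then $\log|S_{t_k}f(z)|\le-kG(z,s_k+i/k)$. Let $k\to\infty$ through
indices with $s_k=s$. We get $\log|f(z)|\le-P(z,s)$ for every rational $s\in[0,1]$, where
$P(z,s)=\lim kG(z,s+i/k)$ is a fixed multiple of the Poisson kernel. Write the least harmonic majorant of
$\log|f|$ as minus the Poisson integral of a positive measure. This measure has an atom of a fixed size at each
of these points $s$. So it is infinite on $[0,1]$, which is impossible for $f\not\equiv0$.\bs

\section{Further remarks}

The condition $c(d)=0$ can be dropped from Theorem \ref{t-main} if we ask only that $f\in APH(T_\Om)$ vanish on
$d$. Indeed, by \cite[Theorem 5.1]{F} the Chern class of $d$ is cancelled by adding finitely many uniformly
separated families of parallel hyperplanes. This increases $n_d$ by at most a constant.

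Let $\om$ be an unbounded nondecreasing logarithmically convex weight. Corollary \ref{c-oka} and Theorem
\ref{t-ex} decide whether the Oka principle with the bound $\om(|y|)$ holds in $\C^m$, except when
$\log\om(r)\sim pr$ and $\om(r)=o(e^{pr})$ for some finite $p>0$. For these weights we have only Theorem
\ref{t-entire}\,c). We also do not know whether the shift in Theorem \ref{t-entire}\,a) is needed for irregular
weights. Finally, we do not claim that the exponent $m+2$ in (\ref{main}) is optimal.

\begin{thebibliography}{99}

\bibitem{BA} B.\,Berndtsson, M.\,Andersson, Henkin--Ramirez formulas with weight factors,
Ann. Inst. Fourier {\bf 32} (1982), no.~3, 91--110.

\bibitem{BK} A.\,Brudnyi, D.\,Kinzebulatov, Towards Oka--Cartan theory for algebras of holomorphic functions
on coverings of Stein manifolds, I, II, arXiv:1110.5947, arXiv:1207.0221.

\bibitem{F} S.\,Ju.\,Favorov, Almost periodic divisors, holomorphic functions, and holomorphic mappings,
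arXiv:math/0701819.

\bibitem{F2} S.\,Favorov, Generalized Fourier quasicrystals, almost periodic sets, and zeros of Dirichlet
series, arXiv:2311.02728.

\bibitem{FRa} S.\,Yu.\,Favorov, A.\,V.\,Rakhnin, Subharmonic almost periodic functions of slow growth,
Zh. Mat. Fiz. Anal. Geom. {\bf 3} (2007), no.~1, 109--127.

\bibitem{FR} S.\,Favorov, A.\,Rashkovskii, Almost periodicity in complex analysis, arXiv:math/0701817.

\bibitem{G} J.\,B.\,Garnett, Bounded Analytic Functions, Academic Press, 1981.

\bibitem{H1} L.\,H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed.,
North-Holland, 1990.

\bibitem{JT} B.\,Jessen, H.\,Tornehave, Mean motions and zeros of almost periodic functions,
Acta Math. {\bf 77} (1945), 137--279.

\bibitem{KL} M.\,G.\,Krein, B.\,Ja.\,Levin, On entire almost periodic functions of exponential type,
Dokl. Akad. Nauk SSSR {\bf 64} (1949), 285--287.

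\bibitem{La} W.\,M.\,Lawton, Note on spectral factorization results of Krein and Levin, arXiv:2104.08917.

\bibitem{L} B.\,Ja.\,Levin, Distribution of Zeros of Entire Functions, Amer. Math. Soc., 1980.

\bibitem{Lu} W.\,Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic functions,
Studia Math. {\bf 175} (2006), 19--45.

\bibitem{Ru} A.\,Russakovskii, Zero sets of some classes of entire functions, arXiv:math/9204201.

\bibitem{Sk} H.\,Skoda, Solution \`a croissance du second probl\`eme de Cousin dans $\C^n$,
Ann. Inst. Fourier {\bf 21} (1971), no.~1, 11--23.

\bibitem{SSW} K.\,Slutsky, M.\,Sodin, A.\,Wennman, Equivariant Borel liftings in complex analysis and PDE,
arXiv:2507.12058; A measurable equivariant Weierstrass theorem, arXiv:2607.05542.

\bibitem{St} E.\,M.\,Stein, Singular Integrals and Differentiability Properties of Functions,
Princeton Univ. Press, 1970.

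\end{thebibliography}

\end{document}
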